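\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\ex{{\rm ex}}
\def\BB{{\mathcal B}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\Hh{{\mathcal H}}

\begin{document}

\title{Tur\'an number for bushes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a,b,h\geq 1$, $s\geq 2$ and $r=a+b\geq 3$. The {\em bush} $\BB_{s,h}(a,b)$ has edges $A\cup B_i$ and $B_i\cup A_{i,j}$ ($1\leq i\leq s$, $1\leq j\leq h$), where the $a$-sets $A, A_{i,j}$ and the $b$-sets $B_i$ are pairwise disjoint. F\"uredi and Kostochka showed by the $\Delta$-system method that if $a\geq 2$ or $h=1$, then an $n$-vertex $r$-uniform hypergraph $\Hh$ without this bush has at most $(s-1)|\partial\Hh|+Cn^{r-2}$ edges.

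We give a short proof of all cases of this theorem, using only maximal matchings and double counting. It replaces $n^{r-2}$ by the size of the second shadow of $\Hh$, and for $a\geq 2$ it gives $C=O_r(s^2h^2)$. Their stability theorem follows as well.
\end{abstract}

\section{Introduction}
\subsection{Definitions and earlier results}

We identify an $r$-uniform hypergraph, or {\em $r$-graph}, with its family of edges. The {\em Tur\'an number} $\ex_r(n,\FF)$ is the largest size of an $\FF$-free $r$-graph on $n$ vertices. The {\em shadow} $\partial\Hh$ and the {\em second shadow} $\partial^2\Hh$ of an $r$-graph $\Hh$ consist of the $(r-1)$-subsets and the $(r-2)$-subsets of its edges, respectively. The {\em link} of a set $B$ is $\{E\setminus B: B\subseteq E\in\Hh\}$. A {\em matching} is a family of pairwise disjoint sets, and a {\em cover} of a family is a set meeting all its members. We write $K+x$ for $K\cup\{x\}$ and $K-x$ for $K\setminus\{x\}$.

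Let $r=a+b$. Replacing the vertices in the two color classes of a tree by disjoint $a$-sets and $b$-sets produces an $r$-graph, the {\em $(a,b)$-blowup} of the tree. The {\em bush} $\BB_{s,h}(a,b)$, where $s\geq 2$, is the blowup with edges
\[
A\cup B_i\quad\text{and}\quad B_i\cup A_{i,j}\qquad (1\leq i\leq s,\ 1\leq j\leq h).
\]
Here $|A|=|A_{i,j}|=a$, $|B_i|=b$, and all these sets are pairwise disjoint.

Blowups of the path with two edges were studied by Frankl and F\"uredi~\cite{FF85}, and those of the path with three edges by F\"uredi and \"Ozkahya~\cite{FO}. For general trees and $a>b$, F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} proved the upper bound $(t-1+o(1))\binom{n}{r-1}$, where $t$ is the number of $b$-sets. For bushes, the main theorem of~\cite{FK} removes the condition $a>b$ and improves the error term.

\begin{theorem}[F\"uredi and Kostochka~\cite{FK}]\label{th:FK}
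Let $a,b,h\geq 1$, $s\geq 2$ and $r=a+b\geq 3$, and let $h=1$ if $a=1$. There is a constant $C=C(r,s,h)$ such that
$|\Hh|\leq (s-1)|\partial\Hh|+Cn^{r-2}$
for every $\BB_{s,h}(a,b)$-free $r$-graph $\Hh$ on $n$ vertices.
\end{theorem}

A bush contains a matching of size $s$, so the $r$-sets meeting a fixed $(s-1)$-set form a bush-free family. Thus in all these cases $\ex_r(n,\BB_{s,h}(a,b))=(s-1)\binom{n}{r-1}+O(n^{r-2})$.

\subsection{Results, the second shadow and stability}

The aim of this note is a short, self-contained proof of Theorem~\ref{th:FK}. We obtain it in the following stronger form.

\begin{theorem}\label{th:main}
Let $a,b,h,s,r$ be as in Theorem~\ref{th:FK}. Put $M=2^r rsh$ if $a\geq 2$, and $M=2^r rs+rs^2$ if $a=1$. Then every $\BB_{s,h}(a,b)$-free $r$-graph $\Hh$ satisfies
\[
|\Hh|\leq (s-1)|\partial\Hh|+M^2|\partial^2\Hh|.
\]
\end{theorem}

Theorem~\ref{th:FK} follows because $|\partial^2\Hh|\leq n^{r-2}$. For fixed $r$ and $a,h\geq 2$, the order $s^2h^2$ of the second coefficient is best possible. Indeed, the complete $r$-graph on $a+sb+sah-1$ vertices is too small to contain the bush, and it requires a coefficient of at least $a^2s^2h(h-1)/r^2$.

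The same argument quickly gives the stability theorem of~\cite{FK}.

\begin{theorem}[\cite{FK}]\label{th:stab}
Let $a,b,s\geq 2$, $h\geq 1$ and $r=a+b\geq 5$. For every $C_0>0$ there is a $C_1$ such that, for large $n$, every $\BB_{s,h}(a,b)$-free $r$-graph with $n$ vertices and more than $(s-1)\binom{n}{r-1}-C_0n^{r-2}$ edges has $s-1$ vertices of degree at least $\binom{n}{r-1}-C_1n^{r-2}$.
\end{theorem}

The proof of Theorem~\ref{th:FK} in~\cite{FK} decomposes $\Hh$ into homogeneous pieces by repeated use of F\"uredi's intersection semilattice lemma~\cite{Fu83}, and classifies their intersection structures. It then treats three cases for $a\geq 2$, and handles $a=1$ by a longer argument on a minimal counterexample and its separable stars. We do not decompose $\Hh$. Instead, a direct count (Lemma~\ref{le:regular}) describes each edge, with few exceptions, by a single subset $D(E)$. The coefficient $s-1$ comes from two maximal matchings of whole branches of the bush. After that, one double count settles all $a\geq 2$, and a second one settles $a=1$.

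Several ideas come from earlier work. Brada\v{c}, Buci\'c and Sudakov~\cite{BBS} bounded Tur\'an numbers of sunflowers by fixing small covers of links and listing edges by choosing successive vertices from these covers. Lemma~\ref{le:regular} is a two-step count of this kind. Covers of links also underlie the semilattice lemma and its variant due to Janzer, Jin, Sudakov and Wu~\cite{JJSW}. From~\cite{FK} we keep the plan of charging edges, possibly fractionally, to the shadow. Moreover, the three outcomes of Claim~\ref{cl:size} correspond to the intersection structures ${\mathcal J}^{(r-d)}$ that survive there, and~\eqref{eq:N} is an analogue of a property of their sets $T^+(u)$.

Section~\ref{s:lemmas} contains two general lemmas, which we apply to bush-free families in Section~\ref{s:claims}. The proof of Theorem~\ref{th:main} is completed in Sections~\ref{s:a2} and~\ref{s:a1}, and Theorem~\ref{th:stab} is derived in Section~\ref{s:stab}.

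\section{Regular edges and two lemmas}\label{s:lemmas}

The first lemma is a routine refinement of the fact that the union of a maximal matching is a cover.

\begin{lemma}\label{le:cover}
Let $k\geq 1$, and let $\FF$ be a family of $k$-sets with no matching of size $s$. Then there are sets $S\subseteq X$ with $|S|\leq s-1$ and $|X|\leq 2k(s-1)$ such that every member of $\FF$ with at most one vertex in $X$ meets $S$.
\end{lemma}

\begin{proof}
Let $U$ be the union of a maximal matching in $\FF$. Let $W$ be the union of a maximal matching among the members of $\FF$ with exactly one vertex in $U$. Then $S=U\cap W$ and $X=U\cup W$ obey the size bounds. Suppose $F\in\FF$ and $|F\cap X|\leq 1$. Since $F$ meets $U$, it has exactly one vertex in $U$, so it also meets $W$. Its only vertex in $X$ therefore lies in $U\cap W$.
\end{proof}

Let $\Hh$ be an $r$-graph. Suppose that each set $K$ of at most $r-1$ vertices is assigned a set $\Gamma(K)$ of at most $M$ vertices, and that $\Gamma$ is {\em monotone}: $\Gamma(K)\subseteq\Gamma(K')$ whenever $K\subseteq K'$. We think of the vertices of $\Gamma(K)$ as determined by $K$, up to $M$ choices. For $E\in\Hh$, put
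\[
D(E)=\{x\in E: x\in\Gamma(E-x)\}.
\]
Call $E$ {\em regular} if for all $K\subset E$ and $x\in E\setminus K$,
\begin{equation}\label{eq:reg}
x\in\Gamma(K)\quad\Longrightarrow\quad D(E)\setminus K=\{x\}.
\end{equation}

\begin{lemma}\label{le:regular}
All but at most $M^2|\partial^2\Hh|$ edges of $\Hh$ are regular.
\end{lemma}

\begin{proof}
Suppose $E,K,x$ violate~\eqref{eq:reg}. Monotonicity gives $x\in D(E)$, so $D(E)\setminus K$ contains some $y\neq x$. The set $Q=E-x-y$ belongs to $\partial^2\Hh$ and contains $K$. Hence $E=Q+x+y$ with $x\in\Gamma(Q)$ and $y\in\Gamma(Q+x)$. Each $Q$ gives rise to at most $M^2$ such edges.
\end{proof}

\section{General claims on bush-free families}\label{s:claims}

From now on $\Hh$ is $\BB_{s,h}(a,b)$-free. We begin by choosing $\Gamma$.

A {\em branch} at an $a$-set $A$ is a set $B\cup A_1\cup\dots\cup A_h$, where $A,B,A_1,\dots,A_h$ are pairwise disjoint and $A\cup B$, $B\cup A_1,\dots,B\cup A_h$ are edges of $\Hh$. A branch has $b+ah\leq rh$ vertices, and $s$ disjoint branches at $A$ would yield a bush. So Lemma~\ref{le:cover} provides sets $S(A)\subseteq X(A)$ with $|S(A)|\leq s-1$ and $|X(A)|\leq 2rh(s-1)$ such that
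\begin{equation}\label{eq:branch}
\mbox{\em every branch at $A$ with at most one vertex in $X(A)$ meets $S(A)$.}
\end{equation}
When $a=1$ we write $S(u)$ and $X(u)$ for $S(\{u\})$ and $X(\{u\})$.

For each $b$-set $B$, let $Z(B)$ be a cover of the link of $B$ with at most $2rsh$ vertices if there is one, and let $Z(B)=\emptyset$ otherwise. For $|K|\leq r-1$, let $\Gamma(K)$ be the union of
\begin{itemize}
\item the sets $X(A)$ and $Z(B)$, over all $a$-subsets $A$ and $b$-subsets $B$ of $K$, and
\item (only when $a=1$) the sets $S(v)$, over all $u\in K$ and $v\in S(u)$.
\end{itemize}
This map is monotone. The first item involves at most $\binom{r-1}{a}+\binom{r-1}{b}=\binom{r}{a}\leq 2^{r-1}$ sets of size at most $2rsh$, and the second adds at most $rs^2$ vertices. Thus $|\Gamma(K)|\leq M$, with $M$ as in Theorem~\ref{th:main}.

Let $\GG$ be the family of regular edges of $\Hh$. By Lemma~\ref{le:regular}, Theorem~\ref{th:main} reduces to
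\begin{equation}\label{eq:goal}
|\GG|\leq (s-1)|\partial\Hh|.
\end{equation}

\begin{claim}\label{cl:split}
Let $E\in\GG$, and let $A$ be an $a$-subset of $E$ with $|A\cap D(E)|\neq 1$. Then $D(E)\setminus A=\{c\}$ for some $c\in S(A)$.
\end{claim}

\begin{proof}
Put $B=E\setminus A$. As $D(E)\setminus B=A\cap D(E)$ is not a singleton, \eqref{eq:reg} with $K=B$ shows that $A$ misses $Z(B)$. But $A$ is in the link of $B$. By the definition of $Z(B)$, this link has no cover with at most $2rsh$ vertices. So we can successively pick members $A_1,\dots,A_h$ of the link, each avoiding $A\cup X(A)$ and the earlier ones: at most $ah+2rh(s-1)\leq 2rsh$ vertices have to be avoided.

Now $F=B\cup A_1\cup\dots\cup A_h$ is a branch at $A$, and $F\cap X(A)\subseteq B$. By~\eqref{eq:reg} with $K=A$, every $x\in F\cap X(A)$ satisfies $D(E)\setminus A=\{x\}$, so there is at most one such $x$. By~\eqref{eq:branch}, there is one, and it lies in $S(A)$.
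\end{proof}

\begin{claim}\label{cl:size}
Let $E\in\GG$ and $d=|D(E)|$. Then $d=1$, or $d=r$, or $(a,b,d)=(2,2,3)$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:split},
\begin{equation}\label{eq:two}
|A\cap D(E)|\in\{1,d-1\}\quad\mbox{\em for every $a$-subset $A$ of $E$.}
\end{equation}
In particular $d\neq 0$. Suppose $d<r$, and choose $A$ containing some $x\in D(E)$ and omitting some $y\in E\setminus D(E)$. Exchanging $x$ for $y$ lowers $|A\cap D(E)|$ by one. So $1$ and $d-1$ differ by one, that is, $d\in\{1,3\}$. If $d=3$, then by~\eqref{eq:two} neither an $a$-subset nor a $b$-subset of $E$ contains $D(E)$. Hence $a,b\leq 2$, and $r>3$ forces $a=b=2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} for $a\geq 2$}\label{s:a2}

Let $P$ be the number of pairs $(E,A)$ such that $E\in\GG$, $A$ is an $a$-subset of $E$, and $|A\cap D(E)|\neq 1$. Each $E\in\GG$ occurs in at least $\binom{r-1}{a}$ pairs. Indeed, in the three cases of Claim~\ref{cl:size} we may take for $A$, respectively, any $a$-subset of $E\setminus D(E)$, any $a$-subset of $E$ (as $a\neq 1$), or any $2$-subset of $D(E)$.

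On the other hand, by Claim~\ref{cl:split} every pair has the form $(Y+c,A)$ with $Y\in\partial\Hh$, $A\subseteq Y$ and $c\in S(A)$. Therefore
\[
\binom{r-1}{a}|\GG|\leq P\leq |\partial\Hh|\binom{r-1}{a}(s-1),
\]
which gives~\eqref{eq:goal}. \qed

\medskip
{\bf Remark.} {\em So far we have not used $s\geq 2$, so for $a\geq 2$ the theorem also holds with $s=1$.}

\section{Proof of Theorem~\ref{th:main} for $a=h=1$}\label{s:a1}

Here Claim~\ref{cl:size} says that $|D(E)|\in\{1,r\}$ for all $E\in\GG$. For an $(r-1)$-set $Y$, put
\begin{equation}\label{eq:defN}
N(Y)=\{u\notin Y: Y+u\in\GG,\ u\in D(Y+u)\},\qquad
w(Y)=\sum_{u\in N(Y)}\frac{1}{|D(Y+u)|}.
\end{equation}
Every regular edge contributes exactly $1$ to $\sum_{Y\in\partial\Hh}w(Y)$. So for~\eqref{eq:goal} it suffices to show that $w(Y)\leq s-1$ for each $Y$. We first check that
\begin{equation}\label{eq:N}
N(Y)\subseteq S(u)+u\quad\mbox{\em for every $u\in N(Y)$.}
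\end{equation}
The set $D(Y+u)-u$ has $0$ or $r-1\geq 2$ elements, so~\eqref{eq:reg} with $K=\{u\}$ gives $Y\cap X(u)=\emptyset$. If $z\in N(Y)-u$, then $Y+z$ is a branch at $\{u\}$, because $h=1$. Hence $z\in S(u)$ by~\eqref{eq:branch}. This proves~\eqref{eq:N}, and in particular $|N(Y)|\leq s$.

\medskip
{\bf Case 1.} $|D(Y+u)|=r$ for all $u\in N(Y)$. Then $w(Y)\leq s/r\leq s-1$.

\medskip
{\bf Case 2.} $D(Y+c)=\{c\}$ for some $c\in N(Y)$. Fix $y\in Y$. Claim~\ref{cl:split} with $A=\{y\}$ gives $c\in S(y)$. By~\eqref{eq:N} and the definition of $\Gamma$,
\[
N(Y)\subseteq S(c)+c\subseteq\Gamma(\{y\}).
\]
So for any $z\in N(Y)$, \eqref{eq:reg} with $K=\{y\}$ yields $D(Y+z)-y=\{z\}$. Then $|D(Y+z)|\leq 2<r$, so $D(Y+z)=\{z\}$, and Claim~\ref{cl:split} gives $z\in S(y)$. Thus $w(Y)\leq|N(Y)|\leq|S(y)|\leq s-1$.

\medskip
Theorem~\ref{th:main}, and with it Theorem~\ref{th:FK}, is now proved. \qed

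\section{Stability}\label{s:stab}

Let $\Hh$ be an $r$-graph as in Theorem~\ref{th:stab}. Since $2\leq a\leq r-2$, \eqref{eq:two} rules out $d=r$. Since $r\geq 5$, Claim~\ref{cl:size} leaves only $|D(E)|=1$ for all $E\in\GG$. Define $N(Y)$ by~\eqref{eq:defN}. Then $\sum_Y|N(Y)|=|\GG|$, and by Claim~\ref{cl:split}, $N(Y)\subseteq S(A)$ for every $a$-subset $A$ of $Y$.

In particular $|N(Y)|\leq s-1$. Call $Y$ {\em full} if equality holds. Two full sets $Y,Y'$ with at least $r-2$ common vertices share an $a$-set $A$, so $N(Y)=S(A)=N(Y')$. By Lemma~\ref{le:regular}, $|\GG|>(s-1)\binom{n}{r-1}-(C_0+M^2)n^{r-2}$. Hence the proportion of $(r-1)$-sets that are not full is at most
\[
\varepsilon=(C_0+M^2)\,n^{r-2}\Big/\binom{n}{r-1}.
\]

Choose $(r-1)$-sets $Y$ and $Y'$ uniformly and independently. Replace the vertices of $Y\setminus Y'$ by those of $Y'\setminus Y$ one at a time, both taken in random order. Repeating the last set if necessary, we get a sequence $Y=Y_1,\dots,Y_r=Y'$ in which consecutive sets share at least $r-2$ vertices. By symmetry each $Y_i$ is uniformly distributed. So with probability at least $1-r\varepsilon$ all of them are full, and then $N(Y')=N(Y)$.

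For large $n$ we have $r\varepsilon<1$. By averaging, there is a full set $Y$ such that $N(Y')=N(Y)$ for at least $(1-r\varepsilon)\binom{n}{r-1}$ sets $Y'$. Each of the $s-1$ vertices of $N(Y)$ forms an edge with every such $Y'$. This proves Theorem~\ref{th:stab} with $C_1=r(C_0+M^2)$. \qed

\end{document}
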